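\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\zz}{{\bf Z}}

\begin{document}
\title{A short derivation of the kinetic model for topological nearest-neighbor interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a system of moving particles in which each particle copies, at random times, the velocity of its nearest neighbor. Blanchet and Degond showed that, if chaos propagates and the collision rate is suitably scaled, the large-system limit is a kinetic equation with a nonlinear spatial diffusion. We give a shorter proof of their theorem, under weaker assumptions on the convergence of the marginals. By freezing all particles but the colliding pair, we write the collision operator exactly as an average of normalized integrals over balls. Its limit is then read from one Taylor expansion and one ratio of moments. The argument also applies to interactions with the $K$ nearest neighbors.
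\end{abstract}

\section{Introduction}

Field observations of starlings indicate that a bird responds to a fixed number of neighbors, however far away they are \cite{Ballerini}. Interactions of this kind are called topological. Their large-scale description is delicate, since deciding whether two agents interact requires the positions of all the others.

Blanchet and Degond proposed a jump process in which a follower takes the velocity of a leader selected by its proximity rank. When the selection probability is a smooth function of the normalized rank, they obtained a spatially non-local kinetic equation \cite{BD16}. Propagation of chaos for that model was later proved in \cite{DP,DPR}. In \cite{BD17}, they took the leader to be the nearest neighbor. Their main theorem \cite[Theorem~8]{BD17} states that, assuming propagation of chaos, the limit is then a spatial diffusion equation. The aim of the present article is to simplify the proof of this theorem.

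The proof in \cite{BD17}, which is the only one we know of, fixes the colliding pair and averages over the other particles. We integrate in the opposite order. Once the other particles are frozen, the admissible positions of the leader form a ball centered at the follower. The gain and loss terms combine into the integral over this ball of a single function, which vanishes at the center. The Laplacian of this function is, up to a power of the density, the limit collision operator.

Closely related ideas are classical in nearest-neighbor statistics. There, conditioning on an outer neighbor is used to turn the inner ones into samples from a ball \cite{KR,CS}, and the symmetry of the ball is used to cancel the first-order bias \cite[Section~14.3]{BiauDevroye}. Expansions of order $N^{-2/d}$ for a fixed number of neighbors appear in \cite{PSV,AI,VTY}. They concern a fixed sampling density, whereas here the density varies with $N$. Diffusion operators weighted by the power $-2/d$ of the density also arise as limits of graph Laplacians when the number of neighbors grows \cite{THJ}. None of these results is used below, and neither is any lemma of \cite{BD17}.

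The article is arranged as follows. Section~\ref{sec:models} describes the models and the results, and compares the two proofs. Section~\ref{sec:nn} contains the proof of the main theorem. Section~\ref{sec:K} adapts it to $K$ neighbors, and Section~\ref{sec:conclusion} concludes.

\section{Models and main results}
\label{sec:models}

\subsection{General framework}

There are $N\ge3$ particles, with states $Z_i=(x_i,v_i)\in\RR^d\times\RR^d$ and $d\ge1$. They move freely between collisions. Each of them, at rate $\lambda(N)$, selects a leader and replaces its own velocity by that of the leader. The joint density $f^{(N)}(t,\zz)$ of $\zz=(Z_1,\dots,Z_N)$ is invariant under permutations. We write $f_N$ for its first marginal and $\rho_N=\int f_N\dd v$.

Throughout, $f_N$ and $\rho_N$ are continuous, and their limits $f$ and $\rho=\int f\dd v$ are of class $C^2$. The limit equation only makes sense where the density is positive. We therefore work on $\Omega=D\times\RR^d$, where $D\subset(0,\infty)\times\RR^d$ is an open set of points $(t,x)$ on which $\rho$ and the $\rho_N$ are positive. The time variable is usually omitted.

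We denote by $B(x,r)$ the ball of center $x$ and radius $r$, by $\kappa$ the volume of the unit ball, and by $\BB$ the Beta function. We also set
\[
a=1+\frac2d,\qquad c=2da\,\kappa^{2/d}=2(d+2)\,\kappa^{2/d}.
\]

\begin{remark}\label{rem:kappa}
In \cite{BD17}, the volume element is written $r^{d-1}\dd r\dd\omega$ with $\int\dd\omega=1$. This amounts to normalizing Lebesgue measure so that $\kappa=1/d$. Our proofs hold for any normalization, and for $\kappa=1/d$ the rates \eqref{eq:lambda} and \eqref{eq:lambdaK} below are exactly those of \cite{BD17}. With the usual Lebesgue measure they are multiplied by $|\mathbb S^{d-1}|^{2/d}$.
\end{remark}

\subsection{Nearest neighbor dynamics}

In the first model the leader is the particle closest to the follower, and
\begin{equation}\label{eq:lambda}
\lambda(N)=\frac{2d\,\kappa^{2/d}}{(N-1)\,\BB(1+\frac2d,N-1)} .
\end{equation}
Theorem~\ref{th:main} shows that, under propagation of chaos and a uniformity assumption implied by that of \cite{BD17}, the limit $f$ solves
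\begin{equation}\label{eq:kinetic}
\partial_tf+v\cdot\nabla_xf=Q[f],\qquad
Q[f]=\frac1{\rho^{2/d}}\Big[\Delta_xf-\frac f\rho\,\Delta_x\rho\Big].
\end{equation}

\subsection{$K$-nearest neighbor dynamics}

In the second model we fix non-negative weights $\alpha_1,\dots,\alpha_K$ with sum one, and the leader is the $k$-th closest particle with probability $\alpha_k$. For $N\ge K+2$ we take
\begin{equation}\label{eq:lambdaK}
\lambda(N)=\frac{2d\,\kappa^{2/d}}{(N-1)\sum_{k=1}^K\alpha_k\binom{N-2}{k-1}\BB(k+\frac2d,N-k)} .
\end{equation}
Theorem~\ref{th:K} shows that the limit is again \eqref{eq:kinetic}.

\subsection{Discussion}

The proof in \cite{BD17} computes the law of the rank, passes to polar coordinates and replaces the radius by the enclosed mass. It then expands a quotient of spherical means to second order, expands the inverse of the mass function, and proves a concentration lemma for Beta distributions using the asymptotics of $\BB$. Two symmetry arguments in the velocities finally remove the unwanted terms.

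We keep from that proof the enclosed mass as a measure of smallness. However, we need neither the law of the rank nor the inverse of the mass function. No quotient is differentiated, and only the limit functions are expanded. The terms removed by symmetry never appear, and the concentration lemma is replaced by the exact moment ratio in \eqref{eq:moments}.

The topology in which $f_N$ converges is left open in \cite{BD17}. The proof there uses the convergence of $\Delta_xf_N$ and $\Delta_x\rho_N$, and exchanges a limit with an integral. Here pointwise convergence of $f_N$ and $\rho_N$ suffices, and the exchange is justified. As in \cite{BD17}, propagation of chaos is a hypothesis. We make no claim about its validity for the particle system.

\section{Nearest neighbor interaction}
\label{sec:nn}

\subsection{Master equation and propagation of chaos}

\subsubsection{Master equation}

Set $R=\min_{3\le j\le N}|x_j-x_1|$. Up to ties, which have measure zero, particle $2$ is the leader of particle $1$ if and only if $x_2\in B(x_1,R)$. A collision changes $Z_1$ only when particle $1$ is the follower, and the $N-1$ possible leaders play the same role. The master equation, tested against $\phi(t,Z_1)$ with $\phi\in C_c^\infty(\Omega)$, is therefore
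\begin{equation}\label{eq:master}
-\int f_N\,(\partial_t\phi+v\cdot\nabla_x\phi)\dd t\dd x\dd v=\CC_N[f^{(N)}](\phi),
\end{equation}
where
\begin{equation}\label{eq:C}
\CC_N[F](\phi)=(N-1)\lambda(N)\int{\bf 1}_{B(x_1,R)}(x_2)\,\big[\phi(x_1,v_2)-\phi(x_1,v_1)\big]\,F\dd\zz\dd t .
\end{equation}

\subsubsection{Propagation of chaos and first marginal}

The propagation of chaos assumption of \cite{BD17} says that $f^{(N)}$ equals $f_N^{\otimes N}$ up to negligible terms, which are then discarded from \eqref{eq:master}. We assume only that they can be discarded:
\begin{equation}\label{eq:chaos}
\CC_N[f^{(N)}](\phi)-\CC_N[f_N^{\otimes N}](\phi)\longrightarrow0
\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}

For a point $(t,x,v)\in\Omega$ and a radius $r>0$, define
\begin{gather*}
M_N(r)=\int_{B(x,r)}\rho_N(y)\dd y,\qquad q_N(r)=c\,\frac{I_N(r)}{M_N(r)^a},\\
I_N(r)=\int_{B(x,r)}\big[\rho_N(x)f_N(y,v)-f_N(x,v)\rho_N(y)\big]\dd y .
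\end{gather*}
For fixed $N$ and $r$, these are continuous functions of $(t,x,v)\in\Omega$. We write $M$, $I$ and $q$ for the same quantities formed with $f$ and $\rho$. From now on, $\EE$ is the expectation when $x_1=x$ and $x_3,\dots,x_N$ are independent with density $\rho_N$.

\begin{proposition}[Collision operator as an average]\label{prop:average}
Let $U=M_N(R)$, and let $\lambda(N)$ be given by \eqref{eq:lambda}. Then
\begin{equation}\label{eq:average}
\CC_N[f_N^{\otimes N}](\phi)=\int\phi\,Q_N\dd t\dd x\dd v,
\qquad\text{where}\quad Q_N=\frac{\EE[U^a\,q_N(R)]}{\EE[U^a]} .
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
\EE[U^s]=s\,\BB(s,N-1)\quad(s>0),\qquad
\frac{\EE[U^{a+1}]}{\EE[U^a]}=\frac{a+1}{a+N-1} .
\end{equation}
\end{proposition}

\begin{proof}
Since $M_N$ is the continuous distribution function of each $|x_j-x|$, the variable $U$ is the minimum of $N-2$ independent uniform variables on $[0,1]$. Hence $\PP(U>m)=(1-m)^{N-2}$, which gives \eqref{eq:moments}. In particular, \eqref{eq:lambda} reads $(N-1)\lambda(N)=c/\EE[U^a]$.

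Now take $F=f_N^{\otimes N}$ in \eqref{eq:C}. All integrals converge absolutely, because $\phi$ is bounded. In the term containing $\phi(x_1,v_2)$, integrate out $v_1$ and rename $(x_1,x_2,v_2)$ as $(x,y,v)$. In the other term, integrate out $v_2$ and rename $(x_1,x_2,v_1)$ as $(x,y,v)$. The integral in $y$ is then $I_N(R)$, and the integral in $Z_3,\dots,Z_N$ is $\EE$. Thus $\phi$ is multiplied by $c\,\EE[I_N(R)]/\EE[U^a]=Q_N$.
\end{proof}

\subsection{Limit equation}

\subsubsection{Preliminaries}

The following computation is the first term of Pizzetti's classical expansion of means over balls.

\begin{lemma}\label{lem:ball}
At every point of $\Omega$, $q(r)\to Q[f]$ as $r\to0$.
\end{lemma}

\begin{proof}
The function $u(y)=\rho(x)f(y,v)-f(x,v)\rho(y)$ satisfies $u(x)=0$ and $\Delta u(x)=\rho(x)^aQ[f]$. On $B(0,r)$, the integral of $z_i$ is zero and that of $z_iz_j$ is $\delta_{ij}\,\kappa r^{d+2}/(d+2)$. By Taylor's formula,
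\[
I(r)=\frac{\kappa\,r^{d+2}}{2(d+2)}\,\rho(x)^aQ[f]+o(r^{d+2}),
\qquad M(r)^a\sim\kappa^a\rho(x)^a\,r^{d+2}.
\]
It remains to divide.
\end{proof}

\subsubsection{Passage to the limit}

The uniformity assumption asks that $q_N$ have some limit on balls of small mass, uniformly in $N$:
\begin{itemize}
\item[(H)] At each point of $\Omega$, there are real numbers $\ell_N$ and a non-decreasing function $\theta:[0,1]\to[0,\infty)$, with $\theta(m)\to0$ as $m\to0$, such that
\[
|q_N(r)-\ell_N|\le\theta\big(M_N(r)\big)\qquad\text{for all $N$ and all $r>0$.}
\]
\end{itemize}
The values $\ell_N$ are not prescribed, and no uniformity in $(t,x,v)$ is required. We check in Section~\ref{sec:H} that the assumption of \cite{BD17} implies (H).

\begin{theorem}\label{th:main}
Let $\lambda(N)$ be given by \eqref{eq:lambda}. Suppose that $f_N\to f$ and $\rho_N\to\rho$ pointwise, and that \eqref{eq:chaos} and {\rm(H)} hold. Then $f$ satisfies \eqref{eq:kinetic} at every point of $\Omega$.
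\end{theorem}

We first identify the limit of $Q_N$ at a single point.

\begin{proposition}\label{prop:limit}
Under the assumptions of Theorem~\ref{th:main}, consider a point of $\Omega$ near which $f_N$ and $\rho_N$ are bounded uniformly in $N$. At this point, $\ell_N\to Q[f]$ and $Q_N\to Q[f]$.
\end{proposition}

\begin{proof}
For each small $r>0$, dominated convergence gives $q_N(r)\to q(r)$ and $M_N(r)\to M(r)\in(0,\frac12)$. By (H),
\[
\limsup_{N\to\infty}\big|\ell_N-Q[f]\big|\le\theta\big(2M(r)\big)+\big|q(r)-Q[f]\big| .
\]
The right-hand side tends to zero with $r$ by Lemma~\ref{lem:ball}, so $\ell_N\to Q[f]$.

Next, for any $\delta\in(0,1)$ we have $\theta(U)\le\theta(\delta)+\theta(1)\,U/\delta$. Using \eqref{eq:average}, (H) and \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:estimate}
|Q_N-\ell_N|\le\frac{\EE[U^a\theta(U)]}{\EE[U^a]}
\le\theta(\delta)+\frac{\theta(1)}{\delta}\,\frac{a+1}{a+N-1} .
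\end{equation}
Let $N\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Omega'\subset\Omega$ be the open set of points near which $f_N$, $\rho_N$ and $q_N(r)$ are bounded uniformly in $N$ and $r$. On $\Omega'$, the averages $Q_N$ are locally uniformly bounded, and they converge to $Q[f]$ by Proposition~\ref{prop:limit}. For $\phi\in C_c^\infty(\Omega')$, we insert \eqref{eq:chaos} and \eqref{eq:average} in \eqref{eq:master}. Dominated convergence gives
\[
-\int f\,(\partial_t\phi+v\cdot\nabla_x\phi)\dd t\dd x\dd v=\int\phi\,Q[f]\dd t\dd x\dd v .
\]
Both sides of \eqref{eq:kinetic} are continuous, so \eqref{eq:kinetic} holds on the closure of $\Omega'$ in $\Omega$.

If the assumptions hold locally uniformly, then $\Omega'=\Omega$. In general, $\Omega'$ is dense, by Osgood's consequence of Baire's theorem: a pointwise bounded family of continuous functions on an open subset of a Euclidean space is locally uniformly bounded on a dense open subset. Apply this first to the $f_N$ and $\rho_N$. On the resulting set, $\ell_N$ converges by Proposition~\ref{prop:limit}, so $|q_N(r)|\le\sup_N|\ell_N|+\theta(1)<\infty$ at each point. A second application, to the $q_N(r)$, completes the proof.
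\end{proof}

\subsubsection{The uniformity assumption}
\label{sec:H}

Let $\GG_N(m)$ be the quotient of the integrals of $f_N(\cdot,v)$ and of $\rho_N$ over the sphere centered at $x$ which encloses the mass $m$. In \cite{BD17}, one writes
\begin{equation}\label{eq:BD}
\GG_N(m)-\frac{f_N(x,v)}{\rho_N(x)}=m^{2/d}\big(H^N(0)+h^N(m)\big),
\end{equation}
where $H^N(0)$ is an explicit multiple of $Q[f_N](x,v)$. The assumption made there is that the $h^N$ are uniformly bounded and tend to zero as $m\to0$, uniformly in $N$.

\begin{proposition}\label{prop:BD}
If $\rho_N$ converges pointwise, this assumption implies {\rm(H)}. Hence Theorem~\ref{th:main} contains \cite[Theorem~8]{BD17}.
\end{proposition}

\begin{proof}
The derivative in $r$ of an integral over $B(x,r)$ is the integral over its boundary. Thus $I_N'=\big[\rho_N(x)\,\GG_N(M_N)-f_N(x,v)\big]M_N'$, and \eqref{eq:BD} gives
\[
I_N(r)=\rho_N(x)\int_0^{M_N(r)}m^{a-1}\big(H^N(0)+h^N(m)\big)\dd m .
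\]
Since $\rho_N(x)$ is bounded, (H) holds with
\[
\ell_N=\frac ca\,\rho_N(x)H^N(0),\qquad
\theta(m)=\frac ca\,\sup_N\,\sup_{0\le s\le m}\rho_N(x)\,|h^N(s)| .\qedhere
\]
\end{proof}

\begin{remark}
Assumption (H) is automatic at a point $(t,x,v)$ if $f_N(\cdot,v)$ and $\rho_N$ converge in $C^2$ near $x$ and $\sup_N\int f_N(y,v)\dd y<\infty$. Indeed, the expansions of Lemma~\ref{lem:ball} then hold for $f_N$ uniformly in $N$. For $r$ bounded away from zero, $I_N(r)$ is bounded and $M_N(r)$ is bounded away from zero. One can therefore take $\ell_N=Q[f_N]$, and for $\theta(m)$ the supremum of $|q_N(r)-\ell_N|$ over all $N$ and $r$ with $M_N(r)\le m$.
\end{remark}

\section{$K$-nearest neighbor dynamics}
\label{sec:K}

\subsection{Master equation and propagation of chaos}

Let $R_1\le\dots\le R_{N-2}$ be the ordered distances from $x_1$ to $x_3,\dots,x_N$, and let $R_0=0$. Particle $2$ is the $k$-th neighbor of particle $1$ when $x_2$ lies in $B(x_1,R_k)\setminus B(x_1,R_{k-1})$. The indicator in \eqref{eq:C} is thus replaced by
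\[
\sum_{k=1}^K\alpha_k\big[{\bf 1}_{B(x_1,R_k)}-{\bf 1}_{B(x_1,R_{k-1})}\big](x_2),
\]
and \eqref{eq:master} and \eqref{eq:chaos} are understood with this change.

\subsection{Limit equation}

By Proposition~\ref{prop:BD}, the next statement contains \cite[Theorem~14]{BD17}.

\begin{theorem}\label{th:K}
Theorem~\ref{th:main} holds for the $K$-nearest neighbor dynamics, with $\lambda(N)$ given by \eqref{eq:lambdaK}.
\end{theorem}

\begin{proof}
Set $U_0=0$ and $U_k=M_N(R_k)$. For $k\ge1$, $U_k$ is the $k$-th smallest of $N-2$ independent uniform variables, so
\[
\EE[U_k^s]=\frac{\Gamma(k+s)\,\Gamma(N-1)}{\Gamma(k)\,\Gamma(N-1+s)} .
\]
It follows that $\EE[U_k^{a+1}]/\EE[U_k^a]=(k+a)/(N-1+a)$ and that
\[
\EE[U_k^a-U_{k-1}^a]=\frac a{k-1+a}\,\EE[U_k^a]=a\binom{N-2}{k-1}\BB\Big(k+\frac2d,N-k\Big).
\]
Let $W_N=\sum_k\alpha_k\,\EE[U_k^a-U_{k-1}^a]$. Then \eqref{eq:lambdaK} reads $(N-1)\lambda(N)=c/W_N$. Since $a/(k-1+a)\ge1/K$, we also have $\sum_k\alpha_k\,\EE[U_k^a]\le KW_N$.

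The computation of Proposition~\ref{prop:average}, applied to each ball, now gives
\[
Q_N=\frac1{W_N}\sum_{k=1}^K\alpha_k\,\EE\big[U_k^a\,q_N(R_k)-U_{k-1}^a\,q_N(R_{k-1})\big],
\]
where the term with index $0$ is zero. As $U_{k-1}\le U_k$, we get $|Q_N|\le2K\sup_r|q_N(r)|$ and, in place of \eqref{eq:estimate},
\[
|Q_N-\ell_N|\le\frac2{W_N}\sum_{k=1}^K\alpha_k\,\EE[U_k^a\theta(U_k)]
\le2K\Big(\theta(\delta)+\frac{\theta(1)}\delta\,\frac{K+a}{N-1+a}\Big).
\]
With these two bounds, the proofs of Proposition~\ref{prop:limit} and Theorem~\ref{th:main} apply unchanged.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have recovered the kinetic equation of Blanchet and Degond from an exact formula for the collision operator of the factorized system. Their scaling of $\lambda(N)$ is the one that makes this operator an average of the quotients $q_N(r)$, and the diffusion operator is the limit of these quotients on small balls. Only pointwise convergence of the marginals is needed, together with a uniformity assumption implied by theirs. Whether the particle system satisfies \eqref{eq:chaos} at a collision rate of order $N^{2/d}$ is a separate question, which is not addressed here.

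\end{document}
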